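\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}{Lemma}

\def\rank{\mathop{\rm rank}}
\def\Z{\mathbb{Z}}
\def\HH{\mathcal{H}}
\def\eop{\hfill\rule{6pt}{6pt}\medskip}

\begin{document}

\title{Homological thickness of torus knots via an explicit cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a direct proof of Sto\v si\'c's theorem that, for $3\le p\le q$, the Khovanov homology group $\HH^{4,(p-1)(q-1)+5}$ of the torus knot or link $T_{p,q}$ has positive rank, so that $T_{p,q}$ is homologically thick. We write down a cycle in the Khovanov complex of the standard diagram, together with an integer-valued functional that vanishes on boundaries and equals one on this cycle. Only the definition of the differential is used: there are no exact sequences, isotopies, inductions or machine calculations. The same proof applies to every positive braid that contains $(\sigma_k\sigma_{k+1})^3$ as a subword.
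\end{abstract}

\section{Introduction}

Khovanov's categorification of the Jones polynomial \cite{kov} assigns to a link $K$ a family of abelian groups $\HH^{i,j}(K)$, the homology of a complex built from the resolutions of a diagram. For an alternating knot the rational homology lies on two diagonals $j-2i=\mathrm{const}$ (\cite{lee}). Links that need more diagonals are called homologically thick. Khovanov observed in \cite{pat} that the Jones polynomial forces the torus knot $T_{p,q}$ to be thick when $p,q\ge3$ are odd, and he expected thickness for all $2<p<q$.

This was proved by Sto\v si\'c \cite{st}, for torus links as well as knots. His main theorem locates a group on a third diagonal:
$$\rank\HH^{4,(p-1)(q-1)+5}(T_{p,q})>0\qquad\textrm{for }3\le p\le q.$$
The proof in \cite{st} removes crossings one at a time by the long exact sequence. Each error term is controlled by isotoping a partially resolved diagram to a positive one and counting its negative crossings. A descent on both $q$ and $p$ then leads to $T_{3,3}$ and $T_{3,4}$, whose homology is taken from computer calculations.

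Later work supplies alternatives for the separate steps. The rational homology of $T_{3,q}$ was found in \cite{st2} and \cite{tur} with the help of Lee's theory, and the stabilization in $q$ was carried out for tangles in \cite{roz}. Induction on exact sequences is also the basis of the recent results in low homological degrees for positive 3-braids \cite{dgs} and for fibered positive links \cite{cheng}.

In this paper we prove the theorem without changing the diagram. We exhibit a cycle $z$ of the required bidegree, given by a three-term formula, and a functional $\lambda$, supported on nine vertices of the cube of resolutions, and we check that
$$dz=0,\qquad \lambda\circ d=0,\qquad \lambda(z)=1.$$
The formulas and their verification are the same for all $p$ and $q$. The stability theorems of \cite{st} are separate statements, which we neither use nor reprove.

Explicit cycles were used to detect thickness by Khovanov \cite{pat}, for adequate knots, and by Elliott \cite{ell}. Their cycles are single labelled resolutions, whereas ours is a sum over subwords of the braid. The part of the complex in which it lies is known to be related to Hochschild homology, by Przytycki \cite{prz} for two strands and by Auroux, Grigsby and Wehrli \cite{agw} in general. That relation suggested the formula for $z$ (see Remark \ref{origin}), but it plays no part in the proof.

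Section \ref{notation} fixes the conventions and describes the resolutions that we need. Section \ref{main} contains the theorem and its proof. In Section \ref{further} we extend the result to other positive braids.

\section{Notation}\label{notation}

\subsection{Khovanov homology}

We follow the conventions of \cite{bn} and \cite{st}. Let $V$ be the free abelian group with basis $1,X$, where $\deg 1=1$ and $\deg X=-1$. A \textit{state} of a diagram $D$ is a set $S$ of crossings. Taking the 1-resolution at the crossings of $S$ and the 0-resolution elsewhere gives a collection of circles, and $M_S$ is the tensor product of one copy of $V$ for each of them. Thus a \textit{generator} of $M_S$ is a labelling of the circles by $1$ and $X$. The chain group $C^{i,j}(D)$ is spanned by the generators $v\in M_S$ with $|S|=i$ and $i+\deg v=j$.

Adding a crossing $c$ to $S$ either merges two circles or splits one. The map $d_c:M_S\to M_{S\cup\{c\}}$ keeps the labels of the other circles, and acts on these by
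$$m(1\otimes1)=1,\quad m(1\otimes X)=m(X\otimes 1)=X,\quad m(X\otimes X)=0,$$
$$\Delta(1)=1\otimes X+X\otimes 1,\quad \Delta(X)=X\otimes X,$$
respectively. To keep track of signs, order the crossings. If $S=\{c_1<\dots<c_i\}$, write the chain $v\in M_S$ as $\theta\otimes v$ with $\theta=c_1\wedge\dots\wedge c_i$, the symbols $c_r$ anticommuting. The differential is then
$$d(\theta\otimes v)=\sum_{c\notin S}c\wedge\theta\otimes d_cv.$$
It maps $C^{i,j}(D)$ to $C^{i+1,j}(D)$, and its homology is denoted by $H^{i,j}(D)$. If $D$ has $N$ crossings, all positive, the Khovanov homology of the link $K$ that it represents is
\begin{equation}\label{shift}
\HH^{i,j+N}(K)=H^{i,j}(D).
\end{equation}
These groups depend neither on the diagram nor on the ordering of its crossings (\cite{kov}, \cite{bn}). The link is \textit{H-thick} if $j-2i$ takes at least three values on the pairs $(i,j)$ with $\rank\HH^{i,j}(K)>0$.

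\subsection{Positive braid knots}\label{braids}

Let $D$ be the closure of a positive word in $\sigma_1,\dots,\sigma_{p-1}$, drawn in an annulus with the crossings at different levels, and order the crossings as in the word. The 0-resolution of $\sigma_k$ consists of vertical strands. The 1-resolution joins the strands $k$ and $k+1$ to each other, both above and below the crossing. Hence the resolution of a state is determined by its \textit{word} $w=(w_1,\dots,w_n)$, the ordered list of the subscripts of its crossings.

For $n\ge1$, the levels of these $n$ crossings cut the annulus into $n$ \textit{gaps}. The gap between $w_n$ and $w_1$ is the \textit{closing} gap, and the others are \textit{inner}. A gap is \textit{flat} if the two letters bounding it are equal. We call $w$ a \textit{walk} if the two letters bounding each gap, including the closing one, differ by at most one. Up to reflection and further vertical strands, a gap of a walk looks as follows:

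\begin{center}
\setlength{\unitlength}{6mm}
\begin{picture}(14,4.6)(-1,-1.3)
\multiput(-0.6,0)(0.4,0){11}{\line(1,0){0.2}}
\multiput(-0.6,3)(0.4,0){11}{\line(1,0){0.2}}
\multiput(8.4,0)(0.4,0){11}{\line(1,0){0.2}}
\multiput(8.4,3)(0.4,0){11}{\line(1,0){0.2}}
\thicklines
\put(0,0){\line(0,1){3}}
\put(3,0){\line(0,1){3}}
\put(1.5,1.5){\oval(1,2.2)}
\put(1.5,-0.8){\makebox(0,0){\small between $k$ and $k$}}
\put(9,0){\line(0,1){3}}
\put(10,0){\line(0,1){2.1}}
\put(10.5,2.1){\oval(1,1)[t]}
\put(11,0.9){\line(0,1){1.2}}
\put(11.5,0.9){\oval(1,1)[b]}
\put(12,0.9){\line(0,1){2.1}}
\put(10.5,-0.8){\makebox(0,0){\small between $k$ and $k+1$}}
\end{picture}
\end{center}

In both cases $p-2$ disjoint arcs cross the gap, preserving their order. So the resolution of a walk consists of $p-2$ \textit{long} circles, which go around the annulus, and of one \textit{short} circle in each flat gap.

Inserting a letter $l$ into a gap is a saddle between the strands $l$ and $l+1$. The picture shows that there are three cases.
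\begin{itemize}
\item[(A)] If $l$ equals one of the letters bounding the gap, a circle splits. In a flat gap the short circle splits into two short ones. In a non-flat gap a short circle splits off a long one.
\item[(B)] If the gap is flat and $l$ differs from its letters by one, the short circle merges into a long one.
\item[(C)] Otherwise two different long circles merge.
\end{itemize}
In the cases (A) and (B) the new word is again a walk.

\section{Thickness of torus knots}\label{main}

Let $D_{p,q}$ be the closure of $(\sigma_1\sigma_2\cdots\sigma_{p-1})^q$, and let $T_{p,q}$ be the torus knot or link that it represents. We do not assume that $p$ and $q$ are coprime.

\begin{theorem}[Sto\v si\'c \cite{st}]\label{T}
For $3\le p\le q$, the group $\HH^{4,(p-1)(q-1)+5}(T_{p,q})$ has a direct summand $\Z$. In particular, its rank is positive.
\end{theorem}

\begin{corollary}\label{C}
For $3\le p\le q$, the link $T_{p,q}$ is H-thick.
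\end{corollary}

\noindent\textbf{Proof} (of Corollary \ref{C}):
The empty state has $p$ circles, and a crossing $\sigma_k$ merges the $k$-th with the $(k+1)$-st. Hence
$$X^{\otimes p}\qquad\textrm{and}\qquad\sum_{r=1}^p(-1)^r\,X^{\otimes(r-1)}\otimes 1\otimes X^{\otimes(p-r)}$$
are cycles. There are no boundaries in degree zero, so $H^{0,-p}(D_{p,q})$ and $H^{0,2-p}(D_{p,q})$ have positive rank. By (\ref{shift}) they lie on the diagonals $j-2i=(p-1)(q-1)\pm1$ of $\HH(T_{p,q})$. The group of Theorem \ref{T} lies on the diagonal $j-2i=(p-1)(q-1)-3$. \eop

\noindent\textbf{Proof} (of Theorem \ref{T}):
Put $D=D_{p,q}$. By (\ref{shift}) with $N=(p-1)q$, the group in question is $H^{4,6-p}(D)$.

We begin with the cycle. For a walk $w$, let $[w]$ be the sum, over all states with the word $w$, of the generator in which every circle is labelled $X$, the crossings being taken in increasing order. A mark $\circ$ between two equal letters means that the short circle of that gap is labelled $1$ instead. If no state has the word $w$, for instance if some letter is outside $\{1,\dots,p-1\}$, the sum is zero. For $k\in\Z$ put
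$$P_k=[k,\,k+1,\,k,\,k-1],\quad Q_k=[k,\,(k+1)\circ(k+1),\,k],\quad R_k=[k,\,k+1,\,k\circ k],$$
and define
\begin{equation}\label{z}
z=\sum_{k\in\Z}(-1)^k\,(P_k+Q_k+R_k).
\end{equation}
The generators in $P_k$ have no short circles. Those in $Q_k$ and $R_k$ have two: the marked one, and one labelled $X$ in the closing gap. So all of them have degree $-(p-2)$, and $z\in C^{4,6-p}(D)$.

\begin{lemma}\label{cycle}
$dz=0$.
\end{lemma}

\noindent\textbf{Proof:}
To choose a state with the word $w=(w_1,\dots,w_4)$ and one more crossing is the same as to choose a five-element state and a letter whose deletion from its word leaves $w$. Hence the differential of a bracket is computed on its word: we insert an arbitrary letter after the first $r$ letters, $0\le r\le 4$, with the sign $(-1)^r$, and apply $m$ or $\Delta$ to the labels. The positions $r=0$ and $r=4$ both belong to the closing gap.

Consider first the splits (A). Placing a copy of $w_r$ just before $w_r$, or just after it, gives the same word with opposite signs. In either case $\Delta$ has exactly one term in which the circle between the two copies is labelled $X$ and the old labels are kept. These four pairs of terms cancel. They account for all the splitting terms in the inner gaps: a non-flat gap admits two insertions with one term each, while the marked gap admits one insertion with the two terms of $\Delta(1)$, one for each neighbouring letter. They also account for the closing gaps of $Q_k$ and $R_k$. In the closing gap of $P_k$ two terms remain, namely $k-1$ inserted at the beginning and $k$ inserted at the end.

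Since all long circles are labelled $X$, the merges (C) give zero, and a merge (B) is nonzero only in the marked gap. This gap has $r=2$ for $Q_k$ and $r=3$ for $R_k$. Altogether,
\begin{eqnarray*}
dP_k&=&\phantom{-}[k-1,k,k+1,k,k-1]+[k,k+1,k,k-1,k],\\
dQ_k&=&\phantom{-}[k,k+1,k+2,k+1,k]+[k,k+1,k,k+1,k],\\
dR_k&=&-[k,k+1,k,k-1,k]-[k,k+1,k,k+1,k].
\end{eqnarray*}
Thus $d(P_k+Q_k+R_k)=W_{k-1}+W_k$, where $W_k=[k,k+1,k+2,k+1,k]$, and the alternating sum over $k$ vanishes. \eop

Next we define the functional. Since $p,q\ge3$, we can choose crossings
$$a_1<b_1<a_2<b_2<a_3<b_3$$
with each $a_i$ of the type $\sigma_1$ and each $b_j$ of the type $\sigma_2$. We read their indices modulo 3. The word of any nonempty state $S$ made of these crossings is a walk. Let $\mu:M_S\to\Z$ be the homomorphism that sends a generator to $1$ if all its long circles are labelled $X$, and to $0$ otherwise. Define $\lambda:C^{4,6-p}(D)\to\Z$ by
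\begin{equation}\label{lambda}
\lambda(a_i\wedge a_{i+1}\wedge b_j\wedge b_{j+1}\otimes v)=\mu(v),\qquad i,j\in\Z/3,
\end{equation}
on the nine states that consist of two $a$'s and two $b$'s, and by zero on all other states.

\begin{lemma}\label{functional}
$\lambda(dy)=0$ for every $y\in C^{3,6-p}(D)$.
\end{lemma}

\noindent\textbf{Proof:}
We may assume that $y$ is a generator whose state is contained in one of the nine states. Suppose that it has one $a$ and two $b$'s, so that up to sign $y=a_i\wedge b_j\wedge b_{j+1}\otimes v$. Then
$$\lambda(dy)=\mu(d_{a_{i-1}}v)-\mu(d_{a_{i+1}}v),$$
and it is enough to see that $\mu(d_av)$ does not depend on the added crossing $a$.

The word of $y$ has exactly one flat gap, the one between the two $b$'s. So its resolution has a long circle $L$ and a short circle $O$ on the first three strands, and $p-3$ further long circles, which $d_a$ does not touch. As $\deg v=3-p$, exactly one of these $p-1$ circles is labelled $1$. If it is an untouched circle, then $\mu(d_av)=0$ for both choices of $a$.

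Otherwise $L$ and $O$ carry the labels $1$ and $X$, in some order. If $a$ lies in the flat gap, it merges $O$ into $L$ by (B), and the merged circle is labelled $X$. If $a$ lies in another gap, it splits a short circle off $L$ by (A), and each of $\Delta(1)$ and $\Delta(X)$ has exactly one term with $X$ on the long circle. So $\mu(d_av)=1$ wherever $a$ lies.

The case of two $a$'s and one $b$ is the same with the letters interchanged, because $a_i\wedge a_{i+1}$ commutes with $b_j\wedge b_{j+1}$. \eop

It remains to evaluate $\lambda$ on $z$. The only bracket in (\ref{z}) whose word consists of two 1's and two 2's is $Q_1=[1,2\circ2,1]$. Among the six chosen crossings its word occurs just once, as
$$a_1\wedge b_1\wedge b_2\wedge a_3=-\,a_3\wedge a_1\wedge b_1\wedge b_2.$$
Hence $\lambda(z)=-\lambda(Q_1)=1$. By Lemma \ref{functional}, $\lambda$ induces a homomorphism $H^{4,6-p}(D)\to\Z$. By Lemma \ref{cycle}, $z$ represents a homology class, and this class is sent to $1$. It therefore generates a direct summand $\Z$, and the theorem is proved. \eop

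\begin{remark}\label{origin}
{\rm The formula (\ref{z}) was found by reading the gaps of a walk as elements of the zigzag algebra, in the spirit of \cite{agw}, and taking a Hochschild cocycle made from three odd derivations. The bidegree of $z$ is that of the generator $x_2$ in the description of the stable homology conjectured by Gorsky, Oblomkov and Rasmussen \cite{gor}. The signs in (\ref{lambda}) are those of the fundamental cycle of a 3-sphere, the join of the boundaries of the triangles $a_1a_2a_3$ and $b_1b_2b_3$.}
\end{remark}

\section{Further thickness results}\label{further}

The torus braid entered the proof only through the choice of six crossings. So we have in fact proved a more general statement.

\begin{theorem}
Let $K$ be the closure of a positive braid word with $N$ letters on $p$ strands. Suppose that, for some $k$, this word contains $(\sigma_k\sigma_{k+1})^3$ as a subword, not necessarily on consecutive letters. Then $\HH^{4,N-p+6}(K)$ has a direct summand $\Z$, and $K$ is H-thick.
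\end{theorem}

\noindent\textbf{Proof:}
The definition of $z$ and Lemma \ref{cycle} are valid for every positive word. Define $\lambda$ by (\ref{lambda}), using the six crossings of the given subword. The proof of Lemma \ref{functional} applies with the strands $k$, $k+1$, $k+2$ in place of the first three, and $\lambda(z)=(-1)^k\lambda(Q_k)=(-1)^{k+1}$. This gives the summand, which lies on the diagonal $N-p-2$. The two cycles from the proof of Corollary \ref{C} give the diagonals $N-p$ and $N-p+2$. \eop

In particular, the conclusion holds for the closure of $(\sigma_1\cdots\sigma_{p-1})^3\beta$, for every $p\ge3$ and every positive braid $\beta$ on $p$ strands.

\end{document}
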